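\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title[Averaging correlated $p$-values without correction]{Averaging $p$-values of arbitrarily correlated normal and Student statistics without a correction factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mean or median of dependent $p$-values has to be doubled before it can be used as a $p$-value. The factor two is sharp under arbitrary dependence. We settle whether it is needed for one-sided tests based on jointly normal data: it is not. At every level below $1/2$, the uncorrected mean, median and every other monotone affine equivariant average are valid, for any number of tests and any correlation matrix. The same holds in finite samples for $t$-tests with separately estimated variances. We characterize all valid voting rules based on unadjusted tests, and extend the two-out-of-three test for co-primary endpoints to any number of endpoints. For two-sided normal tests, the arithmetic and geometric means have size at most $\alpha(1+o(1))$ as $\alpha\to0$, uniformly in the dimension and the correlations, whereas the median can exceed every nominal level. The proofs use the Gaussian and spherical isoperimetric inequalities.
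\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A null hypothesis is often tested several times on the same subjects, for example with different endpoints or different splits of the sample. A natural summary of the resulting $p$-values is their mean or median. Since the $p$-values are dependent, it is not obvious how this summary should be calibrated.

The answer under arbitrary dependence is classical. The $r$th smallest of $m$ $p$-values has to be multiplied by $m/r$ \citep{ruger}, which gives a factor of about two for the median. The arithmetic mean requires the factor two \citep{rusch,meng}, and the geometric mean the factor $e$ \citep[see][]{vovk}. None of these constants can be reduced for all $m$, and for the arithmetic mean exchangeability does not help \citep{choi}. The corrections are built into widely used methods, such as that of \citet{mein}, and they cost power \citep{chen}.

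In applications, however, the test statistics are often jointly normal, at least approximately, and only their correlations are unknown. Whether a correction is still necessary in this model is, to our knowledge, known only in a special case. \citet[Theorem 2]{ristl} proved that, for three normal statistics with arbitrary correlations and $\alpha\le1/2$, the probability that at least two one-sided tests reject at level $\alpha$ is at most $\alpha$. Their proof follows this probability as the three correlations vary. Related questions for other combination rules are also only partly answered. For the Cauchy combination, \citet{liu} give an approximation at small levels. For the two-sided Simes test, \citet{zhang} proves validity under all correlations below a level that depends on $m$, and \citet{wei} obtains the dimension-free bound $e\alpha$.

We solve the one-sided problem for means and medians in all dimensions. The result extends that of \citet{ristl} in three directions. It allows any number of tests, it covers a class of averages that includes the arithmetic mean, and it is exact for $t$-tests with an unknown covariance matrix. The proof does not differentiate with respect to the correlations. We show that an average of $p$-values, read on the quantile scale, is a Lipschitz function of the noise. L\'evy's classical concentration argument \citep[see][]{ledoux} then applies without loss. For two-sided tests, the same observation removes the factors $2$ and $e$ for the arithmetic and geometric means asymptotically, uniformly in $m$.

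Section \ref{methods} introduces the models, states the results and derives a fallback procedure for co-primary endpoints. Section \ref{power} compares the power of corrected and uncorrected tests. Section \ref{appl} describes applications, and Section \ref{disc} lists the questions that remain. All proofs are in the appendix.

\section{Methods}\label{methods}

\subsection{Models and averages}

We test $H_j:\theta_j\le0$ against $\theta_j>0$ for $j=1,\dots,m$. The global null hypothesis is $H_0=\bigcap_jH_j$. Write $\Phi$ for the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$. We consider two models.

\smallskip
\noindent\textbf{Model N.} The vector $(T_1,\dots,T_m)$ is normal with means $\theta_j$, unit variances and an arbitrary correlation matrix, which may be singular. The $p$-values are $p_j=\Phi(-T_j)$.

\smallskip
\noindent\textbf{Model T.} We observe the $n\times m$ matrix $Y=XB+E$, where $X$ is a fixed $n\times q$ matrix of rank $q$, and $\nu=n-q\ge1$. The columns of $E$ are nonzero almost surely, and $\Gamma E$ has the law of $E$ for every orthogonal $n\times n$ matrix $\Gamma$. This holds, in particular, if the rows of $E$ are independent $\mathcal N(0,\Sigma)$ vectors and $\Sigma$ has a positive diagonal. For a fixed $c\ne0$ let $\theta_j=c^\top\beta_j$, where $\beta_j$ is the $j$th column of $B$. With the least squares estimator $\hat\beta_j$ and the residual mean square $\hat\sigma_j^2$ of the $j$th response, put
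\[
T_j=\frac{c^\top\hat\beta_j}{\hat\sigma_j\sqrt{c^\top(X^\top X)^{-1}c}}.
\]
The $p$-value $p_j$ is the upper tail probability of the $t_\nu$ distribution at $T_j$.

\smallskip
Model T covers one-sample and two-sample $t$-tests and the analysis of covariance with $m$ endpoints.

We call $M:\R^m\to\R$ an \emph{average} if
\begin{itemize}
\item[(A1)] $M$ is nondecreasing in each argument;
\item[(A2)] $M(a\mathbf1+bx)=a+bM(x)$ for all $x\in\R^m$, $a\in\R$ and $b\ge0$;
\item[(A3)] $M(x)+M(-x)\ge0$ for all $x\in\R^m$.
\end{itemize}
By (A1) and (A2), $|M(x)-M(y)|\le\max_j|x_j-y_j|$, so an average is continuous. Weighted arithmetic means, the median, symmetrically trimmed means and the Hodges--Lehmann estimator are averages with equality in (A3). The order statistic $x_{(r)}$ is an average whenever $r>m/2$.

A further example comes from voting. Let $\mathcal S$ be a nonempty family of nonempty subsets of $\{1,\dots,m\}$. The \emph{voting rule} $\mathcal S$ rejects $H_0$ if, for some $S\in\mathcal S$, all tests in $S$ are significant at level $\alpha$. Equivalently,
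\[
M_{\mathcal S}(p):=\min_{S\in\mathcal S}\max_{j\in S}p_j\le\alpha .
\]

\subsection{One-sided tests}

The main result states that no average needs a correction.

\begin{thm}\label{main}
Assume Model N or Model T, and let $m\ge1$ and $\alpha\in(0,1/2)$.
\begin{itemize}
\item[(1)] Under $H_0$, every average $M$ satisfies
\begin{equation}\label{level}
\PP\big(M(p_1,\dots,p_m)\le\alpha\big)\le\alpha .
\end{equation}
Equality holds if all $\theta_j=0$ and the statistics coincide.
\item[(2)] A voting rule $\mathcal S$ has level $\alpha$ throughout the model if and only if any two members of $\mathcal S$ intersect. Otherwise its size is at least $2\alpha$.
\end{itemize}
\end{thm}

The range of levels cannot be enlarged. If $m=2$ and $T_2=-T_1$, the mean of the $p$-values equals $1/2$, so the test always rejects when $\alpha\ge1/2$.

\subsection{Two-sided tests and the geometric mean}

The next result covers two-sided $p$-values. It also covers the geometric mean, which does not satisfy (A2).

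\begin{thm}\label{two}
Assume Model N with all $\theta_j=0$, and let $\tilde p_j=2\Phi(-|T_j|)$.
\begin{itemize}
\item[(1)] Let $w_j\ge0$ with $\sum_jw_j=1$, and let $G=\prod_j\tilde p_j^{\,w_j}$ or $G=\prod_jp_j^{w_j}$. For $0<\alpha\le e^{-e}$ put $L=\log(1/\alpha)$ and $b=z_{\alpha L}$. Then
\begin{equation}\label{geo}
\PP(G\le\alpha)\le\alpha\,\frac{L}{L-1}\,L^{\log(2e)/b^2}
=\alpha\Big\{1+O\Big(\frac{\log L}{L}\Big)\Big\}.
\end{equation}
The same bound holds for weighted power means with any positive exponent.
\item[(2)] Let $m$ be odd and $\alpha\in(0,1)$. Then
\begin{equation}\label{medup}
\PP\big(\operatorname{med}_j\tilde p_j\le\alpha\big)\le\alpha+m(m-1)\,\Phi\Big(-\frac{z_{\alpha/2}}{\cos(\pi/(4m))}\Big).
\end{equation}
For fixed $m$, the right-hand side is $\alpha(1+o(1))$ as $\alpha\to0$.
\item[(3)] For every $\alpha\in(0,1)$, the supremum of the left-hand side of \eqref{medup} over odd $m$ and all correlation matrices is at least
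\[
\alpha+2(1-\alpha)\Phi(-2z_{\alpha/2})>\alpha .
\]
\end{itemize}
\end{thm}

The bound \eqref{geo} does not depend on $m$, the weights or the correlations. Its leading constant is optimal, because identical statistics give probability $\alpha$. Part (3) shows that Theorem \ref{main} does not carry over to two-sided $p$-values.

\subsection{A fallback procedure for co-primary endpoints}

With co-primary endpoints, the intersection-union test \citep{berger} claims success if all $p_j\le\alpha$, and makes no claim otherwise. \citet{ristl} introduced fallback tests, which keep this rule and permit weaker claims after a near miss. The following algorithm is modelled on their procedure for three endpoints and applies to any $m\ge3$.

\begin{alg}\label{alg1}
Before seeing the data, fix $\alpha\in(0,1/2)$ and an integer $s$ with $1\le s<m/2$.
\begin{itemize}
\item[(1)] Count the nonsignificant endpoints, $N=\#\{j:p_j>\alpha\}$.
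\item[(2)] If $N=0$, reject all of $H_1,\dots,H_m$.
\item[(3)] If $1\le N\le s$, declare that at least $m-2s$ hypotheses are false, and reject every $H_j$ with $p_j\le\alpha(1-\alpha)/(2s)$.
\item[(4)] If $N>s$, make no claim.
\end{itemize}
\end{alg}

The adjustment in step (3) depends on the number of tolerated failures and not on the number of endpoints.

\begin{thm}\label{fall}
Let $\alpha\in(0,1/2)$, and let $\theta_1,\dots,\theta_m$ be arbitrary.
\begin{itemize}
\item[(1)] In Model N or Model T, the number $V$ of true hypotheses with $p_j\le\alpha$ satisfies $\PP(V\le N)\ge1-\alpha$.
\item[(2)] In Model N, the probability that Algorithm \ref{alg1} makes any false claim is at most $\alpha$.
\end{itemize}
\end{thm}

\section{Power comparison}\label{power}

Consider Model N with odd $m$ and $\theta_j\ge\theta>z_\alpha$ for all $j$. A single test then has type II error at most $\delta=\Phi(z_\alpha-\theta)<1/2$. The uncorrected median test fails to reject only if a majority of the standard normal variables $\theta_j-T_j$ exceed $z_\delta$. By Theorem \ref{main}, this has probability at most $\delta$. The median test therefore keeps both error guarantees of a single test, whatever the correlations.

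R\"uger's correction does not have this property. Table \ref{tab} takes $\alpha=0.025$ and $\theta_j=z_\alpha$, so that each single test has power $1/2$. By symmetry, the uncorrected median test also has power $1/2$ under every correlation matrix. The corrected test uses the cut-off $r\alpha/m$, where $r=(m+1)/2$. Its power is $\pi_m=\Phi(z_\alpha-z_{r\alpha/m})$ for identical statistics and $\PP(\mathrm{Bin}(m,\pi_m)\ge r)$ for independent ones.

\begin{table}[ht]
\caption{Power of the median test for $\alpha=0.025$ and $\theta_j=z_\alpha$, calculated from the formulas in the text.}\label{tab}
\centering
\begin{tabular}{l|cccc}
\hline
 & $m=3$ & $m=5$ & $m=11$ & $m\to\infty$\\
\hline
Uncorrected, any correlation & 0.50 & 0.50 & 0.50 & 0.50\\
Corrected, identical statistics & 0.43 & 0.42 & 0.40 & 0.39\\
Corrected, independent statistics & 0.40 & 0.35 & 0.25 & 0\\
\hline
\end{tabular}
\end{table}

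\section{Applications: multiple endpoints and combined intervals}\label{appl}

Suppose that a trial with ten normally distributed endpoints yields eight significant unadjusted one-sided $t$-tests. By Theorem \ref{fall}(1), one may state with confidence $1-\alpha$ that at most two of these findings are false. In general, $m-2N$ is a lower confidence bound for the number of true effects.

The same statement applies when each endpoint is examined for equivalence by two one-sided tests. For a nonequivalent endpoint, one of the two one-sided null hypotheses is true, and the equivalence $p$-value is at least the corresponding one-sided $p$-value. Both models are preserved when a response is shifted by its margin or its sign is changed. The proof of Theorem \ref{fall}(1) thus applies to these one-sided $p$-values.

Next suppose that all $\theta_j$ equal a common parameter $\theta$. Let $p_j(\vartheta)$ be the $p$-value for $\theta\le\vartheta$, and let $M$ satisfy (A3) with equality. Applying Theorem \ref{main} in both directions shows that
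\[
\big\{\vartheta:\ \alpha/2<M(p_1(\vartheta),\dots,p_m(\vartheta))<1-\alpha/2\big\}
\]
covers $\theta$ with probability at least $1-\alpha$. For odd $m$, one may therefore combine equal-tailed $1-\alpha$ intervals by taking the median of the lower limits and the median of the upper limits.

Finally, suppose that the statistics only converge in distribution to Model N under $H_0$. The rejection region in \eqref{level} is closed, so the test has asymptotic level $\alpha$ by the portmanteau theorem. Joint convergence is essential, since normal margins alone do not restrict the dependence.

\section{Discussion}\label{disc}

For one-sided normal and Student tests, perfect positive correlation is least favourable for every average of $p$-values at every level below $1/2$. The factors of R\"uger and R\"uschendorf can therefore be dropped for the median and the mean. The average, including any weights, must be chosen before the data are seen.

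The two-sided results are less complete. The bound \eqref{geo} is useful only at small levels; at $\alpha=5\cdot10^{-8}$ it is about $1.31\alpha$. We have not shown that the two-sided arithmetic mean is exactly valid at conventional levels. The excess found for the two-sided median is small, about $10^{-4}$ at $\alpha=0.05$, but we have no matching upper bound that is uniform in $m$. The exact worst-case size of the rule $p_{(r)}\le\alpha$ for $1<r<m/2$ also remains to be determined.

\begin{thebibliography}{99}
\bibitem[Berger(1982)]{berger} Berger, R.~L. (1982). Multiparameter hypothesis testing and acceptance sampling. \emph{Technometrics} 24, 295--300.
\bibitem[Borell(1975)]{borell} Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30, 207--216.
\bibitem[Chen et~al.(2023)]{chen} Chen, Y., Liu, P., Tan, K.~S. and Wang, R. (2023). Trade-off between validity and efficiency of merging $p$-values under arbitrary dependence. \emph{Statist. Sinica} 33, 851--872.
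\bibitem[Choi and Kim(2023)]{choi} Choi, W. and Kim, I. (2023). Averaging $p$-values under exchangeability. \emph{Statist. Probab. Lett.} 194, 109748.
\bibitem[Ledoux(2001)]{ledoux} Ledoux, M. (2001). \emph{The Concentration of Measure Phenomenon}. American Mathematical Society.
\bibitem[Liu and Xie(2020)]{liu} Liu, Y. and Xie, J. (2020). Cauchy combination test: a powerful test with analytic $p$-value calculation under arbitrary dependency structures. \emph{J. Amer. Statist. Assoc.} 115, 393--402.
\bibitem[Meinshausen et~al.(2009)]{mein} Meinshausen, N., Meier, L. and B\"uhlmann, P. (2009). $p$-values for high-dimensional regression. \emph{J. Amer. Statist. Assoc.} 104, 1671--1681.
\bibitem[Meng(1994)]{meng} Meng, X.-L. (1994). Posterior predictive $p$-values. \emph{Ann. Statist.} 22, 1142--1160.
\bibitem[Ristl et~al.(2016)]{ristl} Ristl, R., Frommlet, F., Koch, A. and Posch, M. (2016). Fallback tests for co-primary endpoints. \emph{Stat. Med.} 35, 2669--2686.
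\bibitem[R\"uger(1978)]{ruger} R\"uger, B. (1978). Das maximale Signifikanzniveau des Tests ``Lehne $H_0$ ab, wenn $k$ unter $n$ gegebenen Tests zur Ablehnung f\"uhren''. \emph{Metrika} 25, 171--178.
\bibitem[R\"uschendorf(1982)]{rusch} R\"uschendorf, L. (1982). Random variables with maximum sums. \emph{Adv. Appl. Probab.} 14, 623--632.
\bibitem[Slepian(1962)]{slepian} Slepian, D. (1962). The one-sided barrier problem for Gaussian noise. \emph{Bell Syst. Tech. J.} 41, 463--501.
\bibitem[Sudakov and Tsirelson(1978)]{sudakov} Sudakov, V.~N. and Tsirelson, B.~S. (1978). Extremal properties of half-spaces for spherically invariant measures. \emph{J. Soviet Math.} 9, 9--18.
\bibitem[Vovk and Wang(2020)]{vovk} Vovk, V. and Wang, R. (2020). Combining $p$-values via averaging. \emph{Biometrika} 107, 791--808.
\bibitem[Wei(2026)]{wei} Wei, Z. (2026). Uniform FDR consistency of the Benjamini--Hochberg procedure under Gaussian dependence. arXiv:2611.40273.
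\bibitem[Zhang(2026)]{zhang} Zhang, X. (2026). Exact Simes inequalities for two-sided Gaussian tests. arXiv:2611.02513.
\end{thebibliography}

\section*{Appendix}

We work on one of two metric probability spaces $(\Omega,d,\mu)$, each with an associated distribution function $K$.
\begin{itemize}
\item \emph{Gaussian space.} Here $\Omega=\R^m$, $d$ is the Euclidean distance, $\mu$ is the standard normal law, and $K=\Phi$.
\item \emph{The sphere.} Here $\Omega=S^\nu\subset\R^{\nu+1}$, $d$ is the geodesic distance, and $\mu$ is the uniform law. We let $K(r)$ be the measure of a cap of radius $r$. Thus $K'(r)$ is proportional to $\sin^{\nu-1}r$ on $(0,\pi)$, and $K(r)=1$ for $r\ge\pi$.
\end{itemize}
For $\varepsilon\ge0$ define $\psi_\varepsilon(t)=K(K^{-1}(t)+\varepsilon)$ on $(0,1)$, extended continuously to $[0,1]$. For a closed set $A$ put $A_\varepsilon=\{\omega:d(\omega,A)\le\varepsilon\}$. The isoperimetric inequality states that, for $\beta\in(0,1)$,
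\begin{equation}\label{iso}
\mu(A)\ge\beta\quad\Longrightarrow\quad\mu(A_\varepsilon)\ge\psi_\varepsilon(\beta).
\end{equation}
It is due to L\'evy and Schmidt on the sphere, and to \citet{borell} and \citet{sudakov} in Gaussian space; see \citet[Section 2.1]{ledoux}.

\begin{proof}[Proof of Theorem \ref{main}]
Under $H_0$, replacing every $\theta_j$ by $0$ while keeping the errors fixed can only decrease the $p$-values. By (A1), we may assume that all $\theta_j=0$.

\smallskip
\emph{Step 1: a geometric representation.} We reduce both models to $p$-values of the form $P_j(\omega)=K(f_j(\omega))$ with $\omega\sim\mu$, where
\begin{equation}\label{rep}
|f_j(\omega)-f_j(\omega')|\le d(\omega,\omega'),\qquad P_j(-\omega)=1-P_j(\omega).
\end{equation}
In Model N, choose unit vectors $u_j\in\R^m$ whose Gram matrix is the correlation matrix, and take $f_j(\omega)=-\langle u_j,\omega\rangle$.

In Model T, let $Q$ be an $n\times(\nu+1)$ matrix with orthonormal columns. Take its first column to be $X(X^\top X)^{-1}c$, normalized, and let the others span the orthogonal complement of the column space of $X$. Put $W=Q^\top E$. Its columns $W_j$ are nonzero almost surely, because each column of $E$ has a uniformly distributed direction. If $\varphi_j$ is the angle between $W_j$ and the first coordinate vector $e_1$, then
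\[
T_j=\sqrt\nu\,\cot\varphi_j .
\]
This is a decreasing function of $\varphi_j$, which has distribution function $K$, and $T_j$ has the $t_\nu$ law. Hence $p_j=K(\varphi_j)$.

For an orthogonal matrix $O$ of order $\nu+1$, the matrix $\Gamma=QOQ^\top+I-QQ^\top$ is orthogonal and $Q^\top\Gamma E=OW$. So $OW$ has the law of $W$. This remains true if $O$ is Haar distributed and independent of $W$. The angle between $OW_j$ and $e_1$ equals $d(\omega,y_j)$, where $y_j=W_j/|W_j|$ and $\omega=O^\top e_1$. The point $\omega$ is uniform on $S^\nu$ and independent of $W$. Conditionally on $W$, the functions $f_j(\omega)=d(\omega,y_j)$ satisfy \eqref{rep}, since $K(\pi-r)=1-K(r)$. It suffices to prove \eqref{level} conditionally on $W$.

\smallskip
\emph{Step 2: the average near the rejection region.} The derivative of $\psi_\varepsilon$ at $t=K(r)$ is $K'(r+\varepsilon)/K'(r)$, apart from at most one point. In both spaces $K'$ is log-concave, so this ratio is nonincreasing in $r$. Thus $\psi_\varepsilon$ is nondecreasing and concave. It has a supporting line at $\alpha$: there are $a\in\R$ and $b\ge0$ such that
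\[
\psi_\varepsilon(t)\le a+bt\quad(0\le t\le1),\qquad\psi_\varepsilon(\alpha)=a+b\alpha .
\]
Write $P=(P_1,\dots,P_m)$, and let $A=\{\omega:M(P(\omega))\le\alpha\}$, which is closed. If $\omega\in A_\varepsilon$, there is an $\omega'\in A$ with $d(\omega,\omega')\le\varepsilon$. By \eqref{rep},
\[
P_j(\omega)\le\psi_\varepsilon(P_j(\omega'))\le a+bP_j(\omega')\qquad\text{for all }j.
\]
Conditions (A1) and (A2) now give
\begin{equation}\label{near}
M(P(\omega))\le a+bM(P(\omega'))\le\psi_\varepsilon(\alpha)\qquad(\omega\in A_\varepsilon).
\end{equation}

\smallskip
\emph{Step 3: reflection.} By \eqref{rep}, (A2) and (A3),
\[
M(P(\omega))+M(P(-\omega))=1+M(P(\omega))+M(-P(\omega))\ge1 .
\]
The set $D=\{\omega:M(P(\omega))<1/2\}$ is therefore disjoint from $-D$, and $\mu(D)\le1/2$.

Suppose that $\mu(A)>\alpha$. Choose $\beta$ with $\alpha<\beta<\min\{\mu(A),1/2\}$, and then $\varepsilon$ with
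\[
K^{-1}(1/2)-K^{-1}(\beta)<\varepsilon<K^{-1}(1/2)-K^{-1}(\alpha).
\]
Then $\varepsilon>0$ and $\psi_\varepsilon(\alpha)<1/2<\psi_\varepsilon(\beta)$. By \eqref{near} we have $A_\varepsilon\subset D$, whereas \eqref{iso} gives $\mu(A_\varepsilon)>1/2$. This contradiction proves \eqref{level}. If the statistics coincide, then $M(p)=p_1$ by (A2), and equality holds.

\smallskip
\emph{Step 4: voting rules.} The function $M_{\mathcal S}$ satisfies (A1) and (A2), and
\[
M_{\mathcal S}(x)+M_{\mathcal S}(-x)=\min_{S,S'\in\mathcal S}\Big(\max_{j\in S}x_j-\min_{j\in S'}x_j\Big).
\]
This is nonnegative if any two members of $\mathcal S$ intersect, so part (1) applies. If $S,S'\in\mathcal S$ are disjoint, take normal errors that agree on $S$ and have the opposite sign outside $S$. Then $p_j=U$ on $S$ and $p_j=1-U$ on $S'$, with $U$ uniform. The rule rejects on the disjoint events $\{U\le\alpha\}$ and $\{U\ge1-\alpha\}$, so its size is at least $2\alpha$.
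\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Represent $T_j=\langle u_j,\omega\rangle$ on Gaussian space, with unit vectors $u_j$.

\smallskip
\emph{Part (1).} Let $F$ be the distribution function of $G$. Each $p$-value is uniform, so convexity of the positive part gives, for $0<t\le1$,
\begin{equation}\label{anchor}
\int_0^t\frac{F(s)}s\,ds=\EE\big(\log(t/G)\big)_+\le\sum_jw_j\int_0^t\log(t/s)\,ds=t .
\end{equation}
Put $\beta=F(\alpha)$. Taking $t=e\alpha$ gives the known bound $\beta\le e\alpha$. We may assume $\beta>\alpha$. We shall show that $F(s)/s$ is then almost as large as $\beta/\alpha$ on a long interval, and apply \eqref{anchor} again.

Let $\lambda=\Phi'/\Phi$. For standard normal $Z$,
\[
\EE(Z\mid Z\le v)=-\lambda(v),\qquad
\lambda'(v)=-\lambda(v)\{v+\lambda(v)\},\qquad
\operatorname{Var}(Z\mid Z\le v)=1+\lambda'(v).
\]
Consequently,
\begin{equation}\label{mills}
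\lambda(v)>-v,\qquad-1<\lambda'(v)<0,\qquad(\log\lambda)''=-(1+\lambda')<0 .
\end{equation}
The derivative of $\tau\mapsto\log\psi_\varepsilon(e^\tau)$ is $\lambda(v+\varepsilon)/\lambda(v)$, where $v=\Phi^{-1}(e^\tau)$. By \eqref{mills}, this function of $\tau$ is increasing and concave.

In the one-sided case let $h=1$ and $q_j=\Phi(-T_j)$. In the two-sided case let $h=2$ and $q_j=\Phi(-|T_j|)$. In both cases $G=h\prod_jq_j^{w_j}$, and $\Phi^{-1}(q_j)$ is $1$-Lipschitz in $\omega$. If $G(\omega')\le\alpha$ and $|\omega-\omega'|\le\varepsilon$, Jensen's inequality yields
\[
G(\omega)\le h\prod_j\psi_\varepsilon(q_j(\omega'))^{w_j}\le h\,\psi_\varepsilon\big(G(\omega')/h\big)\le h\,\psi_\varepsilon(\alpha/h).
\]
Put $x=\Phi^{-1}(\alpha/h)$ and $y=\Phi^{-1}(\beta)$, so that $x<y$. By \eqref{iso},
\begin{equation}\label{grow}
F\big(h\Phi(x+\varepsilon)\big)\ge\Phi(y+\varepsilon).
\end{equation}

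Since $\alpha\le e^{-e}$, we have $L\ge e$ and $\beta\le\alpha L<1/2$. In particular, $b>0$. For $s\in[\alpha,\alpha L]$ define $\varepsilon\ge0$ by $s=h\Phi(x+\varepsilon)$. Both $x+\varepsilon$ and $y$ are at most $-b$, and $(\log\Phi)'=\lambda\ge b$ on $(-\infty,-b]$. Hence
\[
\varepsilon\le\frac{\log L}{b},\qquad y-x\le\frac{\log(h\beta/\alpha)}{b}\le\frac{\log(2e)}{b}.
\]
Using $\lambda'>-1$, we obtain
\[
\log\frac{\Phi(y+\varepsilon)}{\Phi(y)}=\int_0^\varepsilon\lambda(y+v)\,dv
\ge\int_0^\varepsilon\lambda(x+v)\,dv-\varepsilon(y-x)
\ge\log\frac s\alpha-\frac{\log(2e)\log L}{b^2}.
\]
Together with \eqref{grow}, this gives $F(s)/s\ge(\beta/\alpha)L^{-\log(2e)/b^2}$ on $[\alpha,\alpha L]$. Now \eqref{anchor} with $t=\alpha L$ implies
\[
\beta\,(L-1)\,L^{-\log(2e)/b^2}\le\alpha L .
\]
This is \eqref{geo}, and the expansion there follows from $b^2\sim2L$. A power mean with positive exponent is at least the geometric mean with the same weights, so it obeys the same bound.

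\smallskip
\emph{Part (2).} Join $i$ and $j$ by an edge if $|\langle u_i,u_j\rangle|>\cos(\pi/(2m))$, and take a spanning tree of each component of this graph. Changing the signs of the $u_j$ does not affect the $\tilde p_j$. We may therefore assume that vectors adjacent in a tree form an angle below $\pi/(2m)$. Two vectors in the same component then form an angle below $\pi/2$. Vectors in different components are not joined by an edge. Hence, for all $i,j$,
\[
\langle u_i,u_j\rangle\ge-\cos(\pi/(2m)),\qquad
\operatorname{Var}(T_i-T_j)\le4\cos^2(\pi/(4m)).
\]
Put $z=z_{\alpha/2}$, and suppose that $|T_j|\ge z$ for a majority of the indices. Then a majority satisfy $T_j\ge z$, or a majority satisfy $T_j\le-z$, or $T_i-T_j\ge2z$ for some $i\ne j$. By Theorem \ref{main}, each of the first two events has probability at most $\alpha/2$. A union bound for the third gives \eqref{medup}.

\smallskip
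\emph{Part (3).} Fix $a>z=z_{\alpha/2}$, and let $Z,U,\xi_1,\xi_2,\dots$ be independent standard normal variables. For large $k$ put $\eta_k=a/\sqrt{2\log k}<1$. Take $m=2k-1$ statistics, consisting of $k-1$ copies of $Z$ and the $k$ standard normal variables
\[
Y_j=\sqrt{1-\eta_k^2}\,U+\eta_k\xi_j,\qquad j=1,\dots,k .
\]
As $k\to\infty$, we have $\max_jY_j\to U+a$ and $\min_jY_j\to U-a$ in probability.

On $\{|Z|\ge z\}$, the median test rejects as soon as some $|Y_j|\ge z$. The probability of the latter event tends to one, since $|U|+a>z$. On $\{|Z|<z\}$, the test rejects if $\min_jY_j\ge z$ or $\max_jY_j\le-z$, and the probability of this event tends to $2\Phi(-z-a)$. By independence, the lower limit of the rejection probability is at least $\alpha+2(1-\alpha)\Phi(-z-a)$. Letting $a\downarrow z$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fall}]
Let $I$ be the set of true hypotheses and $k=|I|$. There is nothing to prove if $k=0$.

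\smallskip
\emph{Part (1).} The $k-V$ nonsignificant true hypotheses are counted in $N$, so $N\ge k-V$. Thus $V>N$ implies $V>k/2$. Apply Theorem \ref{main} to $(p_j)_{j\in I}$ and the order statistic of rank $\lfloor k/2\rfloor+1$. This gives
\begin{equation}\label{maj}
\PP(V>k/2)\le\alpha .
\end{equation}

\smallskip
\emph{Part (2).} Suppose first that $k>2s$. Any claim requires $N\le s$, and hence $V\ge k-s>k/2$. The assertion follows from \eqref{maj}.

Now let $k\le2s$. The declaration that at least $m-2s$ hypotheses are false is then correct. Put $\gamma=\alpha(1-\alpha)/(2s)$ and $Z_j=T_j-\theta_j$, so that $Z_j\ge T_j$ for $j\in I$. A false rejection can occur only on $C\cup\bigcup_{i\in I}C_i$, where
\[
C=\{Z_j\ge z_\alpha\text{ for all }j\in I\},\qquad C_i=\{Z_i\ge z_\gamma\}.
\]

Assume that two of the $Z_j$, $j\in I$, are negatively correlated. A bivariate normal upper orthant probability is nondecreasing in the correlation \citep{slepian}, so $\PP(C)\le\alpha^2$. The error probability is then at most $\alpha^2+k\gamma\le\alpha$.

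Otherwise all correlations $\rho_{ij}$ within $I$ are nonnegative. The vector $(Z_j-\rho_{ij}Z_i)_{j\in I}$ is independent of $Z_i$, so $\PP(C\mid Z_i=v)$ is nondecreasing in $v$. Since $z_\gamma>z_\alpha$,
\[
\PP(C\mid C_i)\ge\PP(C\mid Z_i\ge z_\alpha)=\PP(C)/\alpha .
\]
As $\PP(C)\le\alpha$ and $k\gamma\le\alpha$, the error probability is at most
\[
\PP(C)+\sum_{i\in I}\PP(C_i\setminus C)\le\PP(C)+k\gamma\Big(1-\frac{\PP(C)}\alpha\Big)\le\alpha .\qedhere
\]
\end{proof}

\end{document}
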